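# Pre-asymptotic analysis of scattering to the accuracy of the interaction tail

Claude

*Autonomous unpublished manuscript*

*The scattered wave and differential flux at a finite distance $R$ are expressed through finitely many on-shell partial amplitudes, with an explicit error of the size of the interaction at that distance. The result covers multichannel scattering with arbitrary spin, includes charged channels, and holds down to threshold. For interactions decreasing as $e^{-\mu r}$, the error in the wave decreases as $e^{-\mu R}$ and is asymptotically the least possible, including its constant. The best truncation of the known series in $1/R$ guarantees only $\exp[-(\sqrt{k^2+\mu^2}-k)R]$.*

**1. Introduction.** Far from a target, the counting rate of a detector is proportional to $|f|^2/R^2$, where $f$ is the on-shell amplitude [1]. At a finite distance the scattered wave is not yet spherical, and the flux into a given solid angle changes with $R$. Pre-asymptotic analysis asks how much of this dependence is fixed by $f$ alone.

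If the interaction vanishes outside a ball, the exterior wave is a convergent multipole series, or equivalently the Atkinson–Wilcox series in $1/R$ [2]. Without this restriction, expansions were developed for neutrino propagation [3] and for potential scattering [4, 5]. Korenblit, Lovtsov and Sinitskaya [6] treated neutral channels with arbitrary spin and interactions decreasing faster than any power. For the scattered wave $\eta$ in a channel of momentum $k$ they obtained

$$
R\,\eta(R\mathbf n)\sim\chi_{\Lambda}(-ikR)f\sim e^{ikR}\sum_{S\ge0}\frac{h_S(\mathbf n)}{(-2ikR)^S},\qquad
h_S=\frac1{S!}\prod_{j=1}^S[\mathcal L-j(j-1)]\,f, \tag{1}
$$

together with the corresponding flux. Here $\mathcal L=\Lambda(\Lambda+1)$ is the squared orbital momentum and $\chi_l(z)=(2z/\pi)^{1/2}K_{l+1/2}(z)$. Both forms in (1) are only asymptotic, and the failure of convergence of the multipole form for Yukawa-type potentials was noted in [5].

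Complete expansions for potentials with power tails were recently constructed in [7]. They also control the remainder one power at a time. Cutting off a Hankel series is a known way to stabilize the passage from far to near field for bounded scatterers [8]. The case $f=0$ with decaying sources is the subject of Rellich-type theorems [9].

We show that one specific cutoff in angular momentum turns (1) into a finite formula whose error is set by the tail of the interaction. For a tail $e^{-\mu r}$ the cutoff is $l\approx R\sqrt{k^2+\mu^2}$. The error bounds are (13) for the wave and (17), (19) for the flux, and they allow a Coulomb interaction of either sign. Equation (21) shows that the formula is optimal, and (26) gives the limit of accuracy of the series (1). We set $\hbar=1$.

**2. Resummed expansion of the wave function.** Consider an open channel $\beta$ with target state $\Phi_\beta$, reduced mass $m$, momentum $k>0$ and Coulomb potential $b/(2mr)$, where $b$ is real. Let $\eta$ be the coefficient of $\Phi_\beta$ in the scattering solution $\Psi$, with the incident plane or Coulomb wave subtracted. It is the outgoing solution of

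$$
(\Delta+k^2-b/r)\,\eta=W,\qquad W=2m\langle\Phi_\beta|V\Psi\rangle . \tag{2}
$$

The remaining interaction $V$ may be nonlocal, noncentral and spin dependent, and may couple all channels, including closed ones. With a fixed spin quantization axis, $\eta$ is a column on which the radial operators act as scalars. As in [6], we take $\Psi$ to exist and be bounded, so that $W$ inherits the decay of $V$. We assume that $W$ is locally square integrable. Below, $\|\cdot\|$ is the $L^2$ norm on the unit sphere, a subscript $l$ denotes projection on orbital momentum $l$, and $\lambda=l+\frac12$.

We describe the decay by a weight $w(r)>0$ of class $C^2$ for which $\nu(r)=rw'/w$ is positive and nondecreasing. Put

$$
\mathcal N=\int_0^\infty w\,r^{3/2}\,\|W(r\,\cdot)\|\,dr<\infty,\qquad
\varepsilon=\frac{\mathcal N}{w(R)},\qquad
M(r)=k^2r^2-br+\nu^2+r\nu' . \tag{3}
$$

The only condition on the observation radius is

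$$
M(r)\le M(R)\ \text{ for } r<R,\qquad M(r)\ge M(R)\ \text{ for } r>R. \tag{4}
$$

For $w=r^\nu$ and for $w=\exp(\mu r^q)$, $q>0$, this holds at every $R$ if $b\le0$, and at $R\ge b/k^2$ if $b>0$. For $w=e^{\mu r}$ we have

$$
M=K^2r^2+(\mu-b)r,\qquad K=\sqrt{k^2+\mu^2},
$$

and it suffices that $K^2R+\mu\ge b$.

Set $t=\ln r$, $\tau=\ln R$, $y=r^{1/2}\eta$ and $g=r^{5/2}W$, and denote $d/dt$ by a dot. Then $\mathcal N=\int w\|g\|\,dt$, and (2) becomes

$$
\ddot y_l-Q_ly_l=g_l,\qquad Q_l=\lambda^2+br-k^2r^2=\frac{\ddot w}{w}+\lambda^2-M(r). \tag{5}
$$

The regular and outgoing homogeneous solutions are $A=r^{-1/2}F_l(\gamma,kr)$ and $B=r^{-1/2}H_l^+(\gamma,kr)$. Here $\gamma=b/2k$, and $F_l$, $H_l^+$ are the standard Coulomb functions, with Coulomb phase $\omega_l$ [10]. The Wronskians are $A\dot B-\dot AB=-k$ and $\operatorname{Im}(B^*\dot B)=k$. The wave and its partial amplitudes are therefore

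$$
y_l(\tau)=-\frac{B(\tau)}k\int_{-\infty}^\tau Ag_l\,dt-\frac{A(\tau)}k\int_\tau^\infty Bg_l\,dt,\qquad
f_l=-\frac{i^{-l}e^{i\omega_l}}k\int_{-\infty}^\infty Ag_l\,dt. \tag{6}
$$

In a charged elastic channel, $f=\sum_lf_l$ is the amplitude that is added to the Rutherford one.

We replace (1) by the finite sum

$$
\eta^L(R\mathbf n)=\frac1R\sum_{l\le L}X_l(R)f_l(\mathbf n),\qquad
X_l=i^le^{-i\omega_l}H_l^+(\gamma,kR),\qquad
l\le L\iff\lambda^2\le M(R). \tag{7}
$$

We write $y^L=R^{1/2}\eta^L$ and always differentiate at fixed $L$. For $b=0$ we have $X_l=\chi_l(-ikR)$, so (7) is the operator in (1) applied to the projected amplitude.

The error estimate uses one property of the Coulomb functions: $|B|$ decreases with $r$. It follows from a known Laplace representation (see [11] and references there), which we verify for both signs of $\gamma$. A product of two solutions of the Coulomb equation in $x=kr$, divided by $x$, satisfies

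$$
x^2D'''+3xD''+4[x^2-2\gamma x-l(l+1)]D'+4(x-\gamma)D=0 .
$$

Integration by parts shows that this equation is solved by

$$
D=2\int_0^\infty e^{-2xz+2\gamma\arctan z}\varphi(z)\,dz,\qquad
[z(1+z^2)\varphi']'=4z\Big[l(l+1)+\frac{\gamma^2}{1+z^2}\Big]\varphi, \tag{8}
$$

where $\varphi$ is the regular solution with $\varphi(0)=1$. By its equation, $\varphi$ is positive and grows at most as a power. Also $xD\to1$ as $x\to\infty$. The other two products, $(H_l^+)^2$ and its conjugate, oscillate, so $D=|H_l^+|^2/x$. Since the integrand in (8) is positive,

$$
|B|\ \text{ decreases},\qquad \operatorname{Re}(\dot B/B)\le0. \tag{9}
$$

Consider first the retained waves, $l\le L$. Let $Y_1,Y_2$ solve $\ddot Y=Q_lY$ with data $(Y,\dot Y)=(1,0)$ and $(0,1)$ at $t=\tau$. In the difference of (6) and (7) the region $r<R$ cancels, leaving

$$
y_l-y_l^L=\int_\tau^\infty Y_2\,g_l\,dt,\qquad
\dot y_l-\dot y_l^L=-\int_\tau^\infty Y_1\,g_l\,dt. \tag{10}
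$$

By (4) and (5), $Q_l\le\ddot w/w$ for $t\ge\tau$. Hence $\dot Y_jw-Y_j\dot w$ does not increase as long as $Y_j\ge0$. This gives $(Y_1/w)^{\displaystyle\cdot}\le0$ and $(Y_2/w)^{\displaystyle\cdot}\le w(R)/w^2$. Since $w\ge w(R)e^{\nu(R)(t-\tau)}$, we obtain, up to the first zero of $Y_j$ after $\tau$,

$$
|Y_1|\le\frac{w(r)}{w(R)},\qquad |Y_2|\le\frac{w(r)}{2\nu(R)\,w(R)}. \tag{11}
$$

These bounds persist beyond that zero, by Sonin's argument [12]. Let $t_0$ be the point where $Y_j$ is largest before the zero. There $\dot Y_j=0$ and $Q_l\le0$. As a function of $r$, $Q_l$ is concave and positive at the origin, so $Q_l<0$ and $\dot Q_l<0$ for $t>t_0$. The function $Y_j^2-\dot Y_j^2/Q_l$ tends to $Y_j(t_0)^2$ as $t\downarrow t_0$, also when $Q_l(t_0)=0$. Its derivative is $\dot Q_l\dot Y_j^2/Q_l^2\le0$. Thus $|Y_j(t)|\le Y_j(t_0)$ for $t>t_0$, and (11) holds for all $t\ge\tau$ because $w$ increases.

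For the discarded waves, $l>L$, the inequality is reversed: $Q_l\ge\ddot w/w$ for $t\le\tau$. The expression $\dot Aw-A\dot w$ vanishes at $t=-\infty$ and does not decrease while $A>0$. Therefore $A/w$ is positive and nondecreasing on $(-\infty,\tau]$. Put $p_-=\dot A/A$ and $p_+=\dot B/B$ at $t=\tau$. Then $p_-\ge\nu(R)$ and $\operatorname{Re}p_+\le0$, so $|p_+-p_-|\ge\max(p_-,|p_+|)$. The kernel in (6) equals

$$
\frac{\Theta(t)}{p_+-p_-},\qquad
\Theta=\begin{cases}A(t)/A(\tau),&t<\tau,\\ B(t)/B(\tau),&t>\tau.\end{cases} \tag{12}
$$

We have $|\Theta|\le w(r)/w(R)$: for $t<\tau$ by the monotonicity of $A/w$, and for $t>\tau$ by (9). The kernel for $\dot y_l$ has an extra factor $p_+$ for $t<\tau$ and $p_-$ for $t>\tau$.

For every $l$, then, the kernel of $y_l-y_l^L$ is bounded by $w(r)/[\nu(R)w(R)]$, and that of its derivative by $w(r)/w(R)$. Orthogonality of the partial waves and Minkowski's inequality give our main estimate. *Under conditions (3) and (4),*

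$$
\boxed{\ \|y-y^L\|=\sqrt R\,\|\eta-\eta^L\|\le\frac{\varepsilon}{\nu(R)},\qquad \|\dot y-\dot y^L\|\le\varepsilon\ } \tag{13}
$$

*on the sphere of radius $R$.* The constants do not depend on the momentum, charge or spin, and $kR$ need not be large.

Since (13) holds at each $R$, the weight may be adapted to $R$. Suppose $\|W\|\le C_0e^{-\mu r}$ and $\mu R>1$, and take $w=e^{(\mu-1/R)r}$, subject to (4). Then $\mathcal N\le C_0\Gamma(\frac52)R^{5/2}$, and

$$
\|\eta-\eta^L\|\le\frac{4C_0R^2}{\mu R-1}\,e^{-\mu R}. \tag{14}
$$

In the same way, a tail $\exp(-\mu r^q)$ gives the error $\exp(-\mu R^q)$ up to a power of $R$. A tail $r^{-P}$ with $P>5/2$ gives $O(R^{2-P+s})$ for every $s>0$, with no smoothness assumption on $f$.

For $w=e^{\mu r}$, fixed $k,b,\mu$ and large $R$, the estimate also holds in each direction $\mathbf n$. Keep $L$ fixed and consider the shell $|r-R|\le1$. For $\lambda\le2KR$ we have $|Q_l|\le CR^2$ there, over a $t$-interval of length $O(1/R)$. Gronwall's inequality then carries (13) across the shell with a bounded factor. For larger $\lambda$, (13) at radius $r$ applies directly. The difference $\eta-\eta^L$ solves (2) in the shell, so the interior elliptic estimate in a unit ball gives

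$$
|\eta-\eta^L|+|\nabla(\eta-\eta^L)|\le C\Big(R^{-1/2}\mathcal Ne^{-\mu R}+\sup_{|\mathbf x-R\mathbf n|\le1}|W|\Big)\quad\text{at }R\mathbf n. \tag{15}
$$

**3. Differential flux and unitarity at a finite distance.** The flux scattered from the entrance channel $\alpha$ into the open channels, and its approximation by (7), are

$$
\frac{d\Sigma_\alpha}{d\Omega}=\frac1{k_\alpha}\sum_\beta\operatorname{Im}(y_\beta^\dagger\dot y_\beta),\qquad
\frac{d\Sigma^L_\alpha}{d\Omega}=\frac1{k_\alpha}\sum_\beta\sum_{l,j\le L_\beta}\operatorname{Im}\big[X_l^*\,\partial_RX_j\;f_l^\dagger f_j\big]_\beta . \tag{16}
$$

For $b=0$, the second expression is the double partial-wave series of [6] with both sums cut at $L_\beta$. In a rearrangement channel, $R$ is the distance between the final fragments, and the term is multiplied by $m_\alpha/m_\beta$ here and below.

Insert $y=y^L+(y-y^L)$ in (16). The Cauchy–Schwarz inequality and (13) give

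$$
\int\Big|\frac{d\Sigma_\alpha}{d\Omega}-\frac{d\Sigma_\alpha^L}{d\Omega}\Big|\,d\Omega\le
\frac1{k_\alpha}\sum_\beta\varepsilon_\beta\Big(\|y_\beta^L\|+\frac{\|\dot y^L_\beta\|+\varepsilon_\beta}{\nu_\beta(R)}\Big). \tag{17}
$$

*This bounds the error in the counting rate of every detector window.* The norms on the right are finite sums of known terms. They grow at most as powers of $R$, because by (13) they are close to those of the exact wave, which is bounded together with its gradient at large $R$. For an exponential tail, the error (17) in each channel is thus $e^{-\mu R}$ times a power of $R$. By (15), the same is true at each angle.

The unitarity defect is smaller still. Since $\operatorname{Im}(B^*\dot B)=k$, each channel contributes exactly $(k/k_\alpha)\sum_{l\le L}\|f_l\|^2$ to the integrated flux $\Sigma^L_\alpha$. To estimate the missing terms, let $l>L$, and let $t_1$ be a point where $|A|/w$ is largest. It exists because $A\to0$ at infinity. We may take $t_1\ge\tau$, because $A/w$ does not decrease before $\tau$.

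At $t_1$ we have $\dot A/A=\nu_1\ge\nu(R)$. With $p=\dot B/B$ at that point, the two Wronskians read $k=|AB|\,|p-\nu_1|$ and $k=|B|^2\operatorname{Im}p$. By (9),

$$
A(t_1)^2=\frac{k\operatorname{Im}p}{|p-\nu_1|^2}\le\frac{k\operatorname{Im}p}{\nu_1^2+(\operatorname{Im}p)^2}\le\frac k{2\nu(R)} .
$$

Hence $|A(t)|\le[k/2\nu(R)]^{1/2}\,w(r)/w(R)$ for all $t$, and (6) yields

$$
k\sum_{l>L}\|f_l\|^2\le\frac{\varepsilon^2}{2\nu(R)}. \tag{18}
$$

With $\sigma_\alpha=\sum_\beta(k_\beta/k_\alpha)\|f_{\beta\alpha}\|^2$, we obtain

$$
0\le\sigma_\alpha-\Sigma_\alpha^L(R)\le\frac1{k_\alpha}\sum_\beta\frac{\varepsilon_\beta^2}{2\nu_\beta(R)}. \tag{19}
$$

Likewise, for two incident states $\alpha,\alpha'$, the integrated off-diagonal flux differs from the unitarity sum $\sum_\beta k_\beta\int f^\dagger_{\beta\alpha'}f_{\beta\alpha}\,d\Omega$ by at most $\sum_\beta\varepsilon_{\beta\alpha'}\varepsilon_{\beta\alpha}/2\nu_\beta(R)$. *The finite formula therefore agrees with the unitarity condition, and with the optical theorem in a neutral entrance channel, up to terms of second order in the tail.*

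**4. Optimality and the limit of the power series.** We now fix $k,b,\mu$, take $w=e^{\mu r}$, so that $\nu=\nu(R)=\mu R$, and let $R\to\infty$. Constants $C,c>0$ may depend on $k,b,\mu$, but not on $R$, on the summation indices or on the source.

For large $R$, the first constant in (13) improves to $\frac12$. For the retained waves this is already contained in (11). For $l>L$, put $h=\nu^{-1/2}$. On $[\tau,\tau+h]$, Eq. (5) gives $Q_l\ge\kappa^2$, where $\kappa^2=\nu^2(1-Ch)$. The modulus of $B$ satisfies $|B|^{\displaystyle\cdot\cdot}\ge Q_l|B|$ and decreases. Comparison with $\cosh\kappa(\tau+h-t)$ gives

$$
-\operatorname{Re}p_+\ge\kappa\tanh\kappa h=\nu\,(1-o(1)).
$$

So $|p_+-p_-|\ge(2-o(1))\nu$ in (12), uniformly in $l$.

To see that no other use of $f$ does better, we construct a wave with zero amplitude. Fix $d>0$ and now put $\kappa=(1+d)\nu$. Choose $l$ with $|Q_l(R)-\kappa^2|\le CR$. Let $\zeta$ be a smooth cutoff supported in $(-1,1)$ and equal to 1 on $[-\frac12,\frac12]$. With $s=t-\tau$ and a normalized spherical harmonic $Y_l^0$, take

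$$
y=e^{-\kappa|s|}\,\zeta(s/h)\,Y_l^0(\mathbf n). \tag{20}
$$

Its source $g=\ddot y-Q_ly$ consists of $-2\kappa\,\delta(s)Y_l^0$, the term $(\kappa^2-Q_l)y$, and terms containing derivatives of $\zeta$. On $|s|\le h$ we have

$$
w/w(R)\le e^{\nu s+1},\qquad |\kappa^2-Q_l|\le C(R+R^2|s|).
$$

The three parts therefore contribute $2\kappa$, $O(1)$ and $O(\nu e^{-d\sqrt\nu/2})$ to $\mathcal N/w(R)$, for fixed $d$. Rounding the corner at $s=0$ makes the source smooth and changes $\mathcal N$ and $y(\tau)$ arbitrarily little.

The waves $\pm y$ have compact support, so both have $f=0$. Any rule based on $f$ gives the same answer for them, and errs by at least $\|y(\tau)\|$ on one of them. This is the standard symmetry argument of optimal recovery [13]. Letting $d\to0$, we find that

$$
\boxed{\ \inf_{\mathcal F}\ \sup_{\mathcal N\le1}\|\eta(R\,\cdot)-\mathcal F[f]\|=\Big(\frac12+o(1)\Big)\frac{e^{-\mu R}}{\mu R^{3/2}}\ } \tag{21}
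$$

*where $\mathcal F$ ranges over all rules, linear or not. The finite sum (7) attains this value.*

Such sources do occur in the class of interactions of [6]. Given a compactly supported $v$, take the Hermitian two-channel coupling

$$
2mV=|\beta,v\rangle\langle\alpha,u|+\text{h.c.},
$$

where $u$ is a small bump not orthogonal to the incident wave $\psi_0$. If $G_\alpha,G_\beta$ are the outgoing inverses of the operator in (2), then

$$
W_\beta=\frac{\langle u|\psi_0\rangle}{1-\langle u|G_\alpha u\rangle\langle v|G_\beta v\rangle}\,v .
$$

The nonzero factor does not affect the ratio of the error to $\mathcal N$. If $v$ is the source of (20), the couplings with $\pm v$ have the same $S$ matrix at the given energy and opposite waves $\eta_\beta$. This argument uses nonlocality. A local exponentially decreasing potential is determined by its full fixed-energy amplitude [14], and we do not claim the lower bound (21) for that narrower problem.

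It remains to compare (7) with the series (1). Let $b=0$, $\rho=kR$ and $\mu=k\sinh\xi$, so that $K=k\cosh\xi$, and put $N_*=(K-k)R$. Let $U_N$ be the sum of the terms $S<N$ in (1). In a partial wave it equals $e^{i\rho}f_l\sum_{S<N}i^ST_S$, while the complete sum is $X_lf_l$. Here

$$
T_S=\frac{(l+S)!}{S!\,(l-S)!\,(2\rho)^S},\qquad
\theta_S=\frac{T_{S+1}}{T_S}=\frac{l(l+1)-S(S+1)}{2\rho(S+1)},
$$

with $T_S=0$ for $S>l$ and $\theta_S$ defined by the last expression for all $S$. We need four estimates.

First, $\theta_S$ decreases by at least $1/2\rho$ at each step. The real and imaginary parts of the sums are alternating series with monotone terms. For $l\ge N$ this gives

$$
\frac{T_N}{2\rho}\le\Big|\sum_{S\ge N}i^ST_S\Big|\le2T_N\quad(\theta_N\le1),\qquad
\frac{T_{N-1}}{\rho+1}\le\Big|\sum_{S<N}i^ST_S\Big|\le2T_N\quad(\theta_N>1,\ N\ge1). \tag{22}
$$

The lower bounds come from $T_N-T_{N+2}$ and $T_{N-1}-T_{N-3}$, respectively.

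Second, by (6), the supremum of $\|f_l\|$ over sources with $\mathcal N\le1$ is $a_l=(\pi/2k)^{1/2}\sup_r|J_\lambda(kr)|e^{-\mu r}$. It satisfies

$$
c\,\lambda^{-1/2}e^{-\xi\lambda}\le a_l\le Ce^{-\xi\lambda}. \tag{23}
$$

The upper bound follows from $|J_\lambda(x)|\le e^{x\sinh\xi-\lambda\xi}$, a consequence of [10, 10.14.1 and 10.14.5]. The lower bound is Debye's formula [10, 10.19.3] at $x=\lambda/\cosh\xi$.

Third, the negative binomial series gives exactly

$$
\sum_le^{-\xi\lambda}T_N=\frac{Z_N}{2\sqrt\pi\sinh(\xi/2)},\qquad Z_N=\frac{\Gamma(N+\frac12)}{N_*^N}. \tag{24}
$$

By Stirling's formula, $Z_N\ge ce^{-N_*}$ for all $N$, and $Z_N\le Ce^{-N_*}$ at $N=\lceil N_*\rceil$. The largest term of the sum is at $l_N=\lfloor N\coth(\xi/2)\rfloor$. It is at least $cZ_N/(N+1)$, because the mean of $l$ with these weights is $O(N+1)$.

Fourth, the high partial waves of the exact solution are negligible on this scale. For $\mathcal N\le1$,

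$$
\Big\|\sum_{\lambda\ge\mu R-C}R\,\eta_l\Big\|=O\big(e^{-N_*-cR}\big). \tag{25}
$$

Indeed, $\mu>K-k$, so by (13) it suffices to bound $a_l|X_l|$ for $\mu R-C\le\lambda\le KR+\frac12$. Schläfli's contour integral for the Hankel function [10, §10.9] gives

$$
a_l|X_l|\le C\sqrt\rho\,\Big(e^{-\xi\lambda}+\int_0^\infty e^{\lambda(s-\xi)-\rho\sinh s}\,ds\Big).
$$

For $s\ge\xi$ the exponent is at most $\frac12(s-\xi)-\mu R\,[1+\frac12(s-\xi)^2]$, so this part is $O(e^{-\mu R})$. For $s\le\xi$ it is at most $C-\rho E(s)$, where

$$
E(s)=(\xi-s)\sinh\xi+\sinh s\ge\cosh\xi-e^{-s}.
$$

Also $E(0)=\xi\sinh\xi>\cosh\xi-1$. Hence $\min_{[0,\xi]}E>\cosh\xi-1=N_*/\rho$. Since $e^{-\xi\lambda}\le Ce^{-\rho E(0)}$, this proves (25).

For an upper bound on the error of the series, take $N=\lceil N_*\rceil$. The boundary $\theta_N=1$ then lies at $l=\mu R+O(1)$. Below it, use (13) and the first bound in (22); for $l<N$ the omitted sum vanishes. Above it, use (25) and the second bound in (22). The total error is at most

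$$
2\sum_la_lT_N+O(e^{-N_*-cR})\le Ce^{-N_*}.
$$

For a lower bound, let $N\ge0$ be arbitrary. Take a compactly supported source in the single wave $l=l_N$ with $\mathcal N\le1$ and $\|f_l\|\ge a_l/2$. By (23) and (24),

$$
\|f_l\|\,T_N\ge cZ_N(N+1)^{-3/2}.
$$

For this $l$ we have $\theta_N=(N+O(1))/N_*$, and there are two cases.

If $\theta_N\le1$, then $N\le N_*+C$ and $l\le\mu R+C\le L$. By (13) and (22), the error is at least $cR^{-5/2}Z_N-O(e^{-\mu R})$.

If $\theta_N>1$, then $N\ge N_*-C$ and $l\ge\mu R-C$. Since $\theta_{N-1}\le CN/\rho$, Eqs. (22) and (25) show that the error is at least $cN^{-5/2}Z_N-O(e^{-N_*-cR})$. The quantity $N^{-5/2}Z_N$ increases for $N\ge2N_*$, so it is at least $cR^{-5/2}e^{-N_*}$ for all these $N$.

Combining the bounds, *for all large $R$,*

$$
\boxed{\ cR^{-5/2}e^{-(K-k)R}\le\inf_N\ \sup_{\mathcal N\le1}\|R\eta-U_N\|\le Ce^{-(K-k)R}.\ } \tag{26}
$$

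The exponent $K-k$ is smaller than $\mu$ at every $k>0$. No truncation of the series (1) therefore reaches the accuracy (21).

A gap is also present for the ordinary local Yukawa potential $\propto e^{-\mu r}/r$. Its phase shifts are asymptotic to the Born values at large $l$ [15], so $\|f_l\|\asymp e^{-\xi_Y\lambda}$ with $\cosh\xi_Y=1+\mu^2/2k^2$. Equation (24) with $\xi_Y$ in place of $\xi$ shows that (1) diverges at every $R$, and that its least term has norm $\exp[-\mu^2R/2k+O(\ln R)]$. For the same potential, (13) with $w=e^{(\mu-1/R)r}$ gives $\|\eta-\eta^L\|=O(e^{-\mu R})$. This is exponentially smaller whenever $k>\mu/2$.

**Conclusion.** The finite sum (7) gives the scattered wave in every open channel, neutral or charged, with the explicit error (13). The flux built from it obeys (17) and agrees with unitarity to second order in the tail, by (19). For exponential tails, (21) shows that the on-shell amplitude contains no further information about the wave in the worst case, even at the level of the leading constant.

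The gain over the power series is largest at high energy. For $k\gg\mu$, the exponent in (26) is approximately $\mu^2R/2k$, so it becomes large only beyond the distance $2k/\mu^2$. The exponent of the finite sum is $\mu R$ at every energy, and it becomes large as soon as the detector is a few interaction ranges from the target.
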